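\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Question}[Theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\zero}{\operatorname{div}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Step}[1]{\smallskip\noindent\textbf{Step #1.}\ }

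\begin{document}

\title[Fully faithful tropicalizations in degree $2g+1$]{Fully faithful tropicalizations associated to linear systems of degree at least $2g+1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a connected smooth projective curve of genus $g$ over an algebraically closed complete nonarchimedean field. For $g\geq 2$, Kawaguchi and Yamaki proved that a line bundle $L$ of degree at least $3g-1$ has global sections that tropicalize a given skeleton of $X^{\an}$ faithfully. We obtain a stronger conclusion from the optimal hypothesis $\deg(L)\geq 2g+1$. Any finite set of nonzero global sections of $L$ can be enlarged so that the tropicalization becomes fully faithful: the entire tropical curve is an isometric copy of a skeleton, which may be taken to contain any given one. If $X$ is a Mumford curve, this tropical curve is smooth. The theorem holds for every reduction type and in every characteristic. In each degree below $2g+1$, we find the dimension of the set of tropical divisor classes over which the conclusion can fail.
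\end{abstract}

\maketitle

\section{Introduction}

On a connected smooth projective curve of genus $g$, every line bundle of degree at least $2g+1$ is very ample. The aim of this paper is to show that, over a nonarchimedean field, the same degree suffices for an embedding whose whole tropicalization is a copy of a skeleton.

Let $K$ be an algebraically closed field, complete for a non-trivial nonarchimedean absolute value. Let $X$ be a connected smooth projective curve of genus $g$ over $K$, with Berkovich analytification $X^{\an}$, and let $L$ be a line bundle on $X$. A set $S=\{s_0,\dots,s_N\}$ of nonzero global sections of $L$ without common zero gives a map to tropical projective space,
\[
\varphi_S\colon X^{\an}\longrightarrow \TT\PP^N,\qquad
x\mapsto(-\log|s_0(x)|:\cdots:-\log|s_N(x)|).
\]
Its image is a tropical curve, metrized by lattice length. The map $\varphi_S$ is a \emph{faithful tropicalization} of a skeleton $\Sigma_0\subset X^{\an}$ if it maps $\Sigma_0$ homeomorphically onto its image and preserves lengths. Kawaguchi and Yamaki \cite[Theorem~1.2]{KY} proved that such an $S$ exists for every skeleton if $g\geq2$ and $\deg(L)\geq 3g-1$. For $g=0,1$ their bounds are $1$ and $3$.

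Faithfulness concerns only the restriction of $\varphi_S$ to $\Sigma_0$. The zeros of the $s_i$ contribute further branches to the tropical curve, and these may be folded onto each other or may cross $\varphi_S(\Sigma_0)$. Following Jell \cite{Jell}, we call $\varphi_S$ \emph{fully faithful} if $S$ embeds $X$ in $\PP^N$ and $\varphi_S$ identifies a skeleton $\Sigma$, completed by the zeros of the $s_i$, with the \emph{whole} of $\varphi_S(X^{\an})$; see \S\ref{subsec:ff}. In that case all tropical multiplicities are $1$, the map $\varphi_S$ has a continuous section, and the tropical curve is a deformation retract of $X^{\an}$.

One may try to reach this situation by adding sections that separate the new branches. Those sections have zeros of their own, however, and the process need not stop. This leads to the following question.

\begin{Question}\label{q:main}
Is there a bound depending only on $g$ such that every line bundle of at least that degree, on every curve of genus $g$, has global sections giving a fully faithful tropicalization? If so, what is the least such bound?
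\end{Question}

Our main result is that the classical bound works. For a type II point $x\in X^{\an}$, we write $C_x$ for its residue curve and $g_x$ for the genus of $C_x$. For other points we put $g_x=0$.

\begin{Theorem}\label{thm:main}
Let $L$ be a line bundle on $X$ with $\deg(L)\geq 2g+1$. Let $\Sigma_0$ be a skeleton of $X^{\an}$, possibly with ends, and let $S_0$ be a finite set of nonzero global sections of $L$. Then $S_0$ is contained in a finite set $S=\{s_0,\dots,s_N\}$ of nonzero sections spanning $H^0(X,L)$ with the following properties.
\begin{enumerate}
\item[(i)] The map $\varphi_S$ is fully faithful, and its skeleton $\Sigma$ contains $\Sigma_0$.
\item[(ii)] The tropical curve $\varphi_S(X^{\an})$ is smooth at $\varphi_S(x)$ for every $x\in\Sigma$ with $g_x=0$. In particular, it is smooth if $X$ is a Mumford curve.
\item[(iii)] For every type II point $x\in\Sigma$, the reductions at $x$ of the functions $s_i/s_0$ embed $C_x$, punctured at the directions of $\Sigma$, as a closed subvariety of $\GG_m^N$.
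\end{enumerate}
\end{Theorem}

The restriction to $g_x=0$ in (ii) cannot be dropped, since a curve of positive genus with a smooth tropicalization is a Mumford curve \cite[Theorem~A]{Jell}. The set $S_0$ is arbitrary, so any tropicalization associated to $L$ can be repaired by a linear re-embedding. Since $4g-4\geq2g+1$ for $g\geq3$, we also obtain the following.

\begin{Corollary}
If $g\geq 3$, the conclusion of Theorem~\ref{thm:main} holds for $L=\omega_X^{\otimes m}$ for all $m\geq2$.
\end{Corollary}

Our second result describes what happens in lower degree. It shows in particular that $2g+1$ is optimal for \emph{every} curve. Let $\Gamma$ be a compact skeleton of $X^{\an}$, and let $b$ be its first Betti number. A line bundle of degree $d$ has a class in the tropical Picard variety $\Pic^d(\Gamma)$, which is a real torus of dimension $b$. Let $\Theta_d\subset\Pic^d(\Gamma)$ be the closure of the set of classes of those line bundles for which the conclusion of Theorem~\ref{thm:main} fails for some $\Sigma_0$ and $S_0$.

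\begin{Theorem}\label{thm:range}
For every $d\leq 2g$, the set $\Theta_d$ is non-empty and
\[
\dim\Theta_d=\min\{b,\ 2g+2-d\}.
\]
More precisely, $\Theta_d$ contains a polyhedral subset of this dimension and is contained in another one.
\end{Theorem}

Thus for $d\geq 2g-b+3$, the conclusion of Theorem~\ref{thm:main} holds for all line bundles whose class lies in a dense open subset of $\Pic^d(\Gamma)$.

\medskip
We now compare these results with earlier work. Faithful tropicalizations of a given skeleton were constructed, without prescribing a line bundle, by Baker--Payne--Rabinoff \cite{BPR}, Baker--Rabinoff \cite{BR} and Gubler--Rabinoff--Werner \cite{GRW}. The bound of \cite{KY} is the best published one that we know for an arbitrary line bundle. Theorem~\ref{thm:main} contains the main theorem of \cite{KY}, and it also answers \cite[Question~1.4]{KY}; see Remark~\ref{rem:KY}.

Jell \cite{Jell} constructed fully faithful and smooth tropicalizations of Mumford curves in toric varieties. Gunn and Jell \cite{GJ} bounded the ambient dimension, and they left open the existence of fully faithful tropicalizations for other curves. These constructions use rational functions that are not required to come from a given linear system. For plane cubics, repair by linear re-embedding was studied by Cueto and Markwig \cite{CM}.

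On a metric graph of genus $g$, divisors of degree at least $2g+1$ are very ample, by Haase--Musiker--Yu \cite{HMY} and Amini \cite{Amini}. Those results use all tropical sections, which need not lift to sections of $L$.

\medskip
The idea of the proof is to use only \emph{simple} sections, whose zeros lie as far apart as possible relative to a fixed compact skeleton $\Gamma$. Such a section has at most one zero over each genus zero point of $\Gamma$, and at most one zero in each open disc attached to a point of positive genus. The degree is spent according to the identity
\[
2g+1=2\sum_{v}g_v+2b+1 .
\]
We place $2g_v$ zeros over each point $v$ of positive genus. Another $2b$ zeros go on edges, in such a way that $b$ of them cut $\Gamma$ into a tree. The last zero can be put anywhere, and moving it separates the points and the directions of $\Gamma$. Over genus zero points, the new branches created by simple sections need no repair.

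The main difficulty is at a point $v$ of positive genus. There each section has zeros in several discs, and its own coordinate does not distinguish the corresponding branches. We need finitely many divisors in one linear system of degree $2g_v+1$ on $C_v$ that separate \emph{all of their own points}. Such families are constructed in Theorem~\ref{thm:separating}, and they make the process stop.

\begin{Remark}
The proof gives no bound on the number $N$ of sections.
\end{Remark}

Section~\ref{sec:prelim} collects preliminaries. In \S\ref{sec:good} we find the required divisors on $\Gamma$, and in \S\ref{sec:lift} we lift them to sections. Section~\ref{sec:sep} treats the residue curves. Theorem~\ref{thm:main} is proved in \S\ref{sec:proof}, and Theorem~\ref{thm:range} in \S\ref{sec:compl}.

\subsection*{Notation and Conventions}
The residue field of $K$ is $k$, and its value group is $\Lambda\subset\RR$. As in \cite[\S2]{KY}, a \emph{skeleton} is the skeleton of a strictly semistable model, together with finitely many ends leading to points of $X(K)$. These points are not part of the skeleton. A divisor is \emph{reduced} if all its coefficients are $0$ or $1$. It \emph{avoids} a set if its support is disjoint from that set.

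\section{Preliminaries}\label{sec:prelim}

\subsection{Skeleta}\label{subsec:skeleta}
We recall some facts from \cite{BPR2}. Fix once and for all a compact skeleton $\Gamma$, with vertex set $V$ and retraction $\tau\colon X^{\an}\to\Gamma$. It has no loop edges. We assume that it is not a point; attaching an edge changes neither $b$ nor $\Pic^d(\Gamma)$. The type II points of $\Gamma$ are its $\Lambda$-rational points, and they are dense. The set $W$ of points of positive genus is contained in $V$, and
\[
g=b+\sum_{v\in W}g_v .
\]
We put $D_W:=\sum_{v\in W}g_v[v]$.

For a skeleton $\Sigma$ and $x\in\Sigma$, let $T_x\Sigma$ be the finite set of directions at $x$ along $\Sigma$. If $x$ has type II, the directions at $x$ in $X^{\an}$ are identified with $C_x(k)$. The connected components of $X^{\an}\setminus\Gamma$ are open unit discs, which we simply call \emph{discs}. Each disc has a single boundary point $x\in\Gamma$, which has type II, and we say that the disc lies \emph{over} $x$. The discs over $x$ correspond to the points of $C_x(k)\setminus T_x\Gamma$. This gives a surjection
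\[
\rho_x\colon X(K)\cap\tau^{-1}(x)\longrightarrow C_x(k)\setminus T_x\Gamma .
\]
We extend $\rho_x$ linearly to divisors on $X$, sending points not over $x$ to $0$.

For a finite set $Z\subset X(K)$, put
\[
\Gamma_Z:=\Gamma\cup\bigcup_{P\in Z}[\tau(P),P),\qquad \overline{\Gamma}_Z:=\Gamma_Z\cup Z .
\]
Then $\Gamma_Z$ is a skeleton, and $X^{\an}\setminus\overline\Gamma_Z$ is again a disjoint union of open unit discs. Every skeleton $\Sigma_0$ lies in some $\Gamma_Z$. It suffices that $Z$ contain the limits of the ends of $\Sigma_0$ and, for each vertex $x\notin\Gamma$ of $\Sigma_0$, a point $P$ with $x\in[\tau(P),P)$.

\subsection{The slope formula}
For a continuous piecewise affine function $F$ on $\Gamma$ with integer slopes, let $d_tF$ be its outgoing slope in a direction $t$, and put
\[
\zero(F):=-\sum_{x\in\Gamma}\Bigl(\sum_{t\in T_x\Gamma}d_tF\Bigr)[x].
\]
Let $f\in K(X)^\times$ and $F=-\log|f|$. At a type II point $x$, the reduction $\tilde f_x\in k(C_x)^\times$ is defined up to a constant factor. The slope formula \cite[Theorem~5.15]{BPR2} says that $F$ is piecewise affine with integer slopes on skeleta and that $d_tF$ is the order of $\tilde f_x$ at $t\in C_x(k)$. It also says that if $Z$ contains the zeros and poles of $f$, then $F$ factors through the retraction onto $\overline\Gamma_Z$, and its slopes along $\Gamma_Z$ sum to zero at each point of $\Gamma_Z$. Consequently
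\begin{equation}\label{eq:slope}
\tau_*\zero(f)=\zero(F|_\Gamma),\qquad
\zero(\tilde f_x)=\rho_x(\zero f)+\sum_{t\in T_x\Gamma}(d_tF)\,t
\end{equation}
for type II points $x\in\Gamma$.

For $P\in X(K)$ and $x\in X^{\an}$, let $\ell_P(x)\in[0,+\infty]$ be the length of $[\tau(P),P]\cap[\tau(x),x]$. The function $\ell_P$ is positive exactly on the disc containing $P$. There it equals $-\log|z-z(P)|$ for a coordinate $z$. Since a unit on a disc has constant absolute value, we have
\begin{equation}\label{eq:disc}
-\log|f(x)|=-\log|f(\tau(x))|+\sum_{P\in X(K)}\operatorname{ord}_P(f)\,\ell_P(x).
\end{equation}

\subsection{Divisors on metric graphs}\label{subsec:AJ}
Divisors on $\Gamma$ may be supported at arbitrary points. Let $\Pic^d(\Gamma)$ be the set of divisors of degree $d$ modulo the divisors $\zero(F)$. By \eqref{eq:slope}, a line bundle $L$ of degree $d$ has a class $\tau_*L\in\Pic^d(\Gamma)$. Riemann's inequality \cite{GK,MZ} says that every class of degree $b$ contains an effective divisor.

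Orient the edges, put $H:=H_1(\Gamma,\ZZ)$, and let $\gamma(e)$ be the coefficient of an edge $e$ in $\gamma\in H$. The signed length of overlap pairs paths with cycles, and it embeds $H$ as a lattice in $H^*:=\Hom(H,\RR)$. Fix a vertex $o$ and a spanning tree. Join $o$ to each vertex inside the tree. Join $o$ to a point of an open edge $e$ by going to the initial vertex of $e$ and then along $e$. Pairing with these paths gives a bounded map $\mu\colon\Gamma\to H^*$, which we extend linearly to divisors. By the tropical Abel--Jacobi theorem \cite{MZ}, $\mu$ induces a bijection $\Pic^d(\Gamma)\to H^*/H$.

We write $\mu_\gamma(x):=\mu(x)(\gamma)$. The function $\mu_\gamma$ is affine with slope $\gamma(e)$ on each open edge $e$. In particular, it takes only finitely many values outside the open edges of $\gamma$. A subset of $\Pic^d(\Gamma)$ is \emph{polyhedral} if it is the image of a finite union of compact polytopes in $H^*$.

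\subsection{Fully faithful tropicalization}\label{subsec:ff}
Let $S=\{s_0,\dots,s_N\}$ be a set of nonzero global sections of $L$ without common zero. Let $Z(S)\subset X(K)$ be the set of points at which some $s_i$ vanishes. Away from $Z(S)$, we regard $\varphi_S$ as the map $(-\log|s_i/s_0|)_{1\leq i\leq N}$ to $\RR^N$.

\begin{Definition}[cf.\ \cite{Jell}]
The map $\varphi_S$ is \emph{fully faithful} if $S$ defines a closed embedding $X\to\PP^N$ and there is a skeleton $\Sigma$, whose ends lead to the points of $Z(S)$, such that $\varphi_S$ maps $\Sigma\cup Z(S)$ homeomorphically onto $\varphi_S(X^{\an})$ and preserves lengths on $\Sigma$. The tropical curve is then \emph{smooth} at $\varphi_S(x)$, for $x\in\Sigma$, if the primitive vectors of the edges at that point span a saturated sublattice of $\ZZ^N$ of rank $\#T_x\Sigma-1$.
\end{Definition}

All edges of a fully faithful tropicalization have multiplicity $1$, by \cite[Corollary~5.9]{BPR}.

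Put $Z=Z(S)$ and $\Sigma=\Gamma_Z$. For a Laurent monomial $f$ in the $s_i/s_0$ and $x\in\Sigma$, the \emph{slope vector} of $f$ at $x$ is $\sum_{t\in T_x\Sigma}d_t(-\log|f|)\,t$. It lies in the group $\ZZ^{T_x\Sigma}_0$ of integer vectors with sum zero. We will verify the following two conditions.
\begin{enumerate}
\item[(I)] The map $\varphi_S$ is injective on $\overline\Gamma_Z$.
\item[(II)] For each $x\in\Sigma\setminus W$, every element of $\ZZ^{T_x\Sigma}_0$ is a slope vector.
\end{enumerate}
Both persist when we add to $S$ a section whose zeros lie in $Z$.

\begin{Lemma}\label{lem:criterion}
Suppose that $S$ defines a closed embedding and satisfies \textup{(I)} and \textup{(II)}. Then $\varphi_S$ is fully faithful with skeleton $\Sigma$, and assertions \textup{(ii)} and \textup{(iii)} of Theorem~\ref{thm:main} hold at the points of $\Sigma\setminus W$.
\end{Lemma}

\begin{proof}
The map $\varphi_S$ factors through the retraction onto the compact set $\overline\Gamma_Z$. By (I), it maps $\overline\Gamma_Z$ homeomorphically onto $\varphi_S(X^{\an})$.

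Let $x\in\Sigma\setminus W$ and $T=T_x\Sigma$, and let $u_t\in\ZZ^N$ be the derivative of $\varphi_S$ along $t\in T$. We have $\sum u_t=0$, and each $u_t$ is nonzero by (I), so $\#T\geq2$. By (II), the map $\ZZ^N\to\ZZ^T_0$, $m\mapsto\sum\langle m,u_t\rangle t$, is surjective. Its dual
\[
\ZZ^T/\ZZ(1,\dots,1)\longrightarrow\ZZ^N,\qquad t\mapsto u_t,
\]
is therefore injective with saturated image. Hence the $u_t$ are primitive and span a saturated lattice of rank $\#T-1$. Since $W$ is finite, $\varphi_S$ preserves lengths on all of $\Sigma$.

If $x$ has type II, then $C_x\cong\PP^1_k$. By (II), every unit on $C_x\setminus T$ is, up to a constant, the reduction of a monomial. These units generate the coordinate ring because $\#T\geq2$. This gives (iii) at $x$.
\end{proof}

\section{Good divisors}\label{sec:good}

\subsection{Existence of good divisors}
A \emph{cut} is a reduced divisor $B$ of degree $b$ on $\Gamma$ that avoids $V$ and for which $\Gamma\setminus\Supp B$ is connected. Equivalently, $B$ has one point in each open edge outside some spanning tree. Then $\Gamma\setminus\Supp B$ is a tree. Cuts are the break divisors of \cite{MZ} that avoid the vertices.

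\begin{Definition}\label{def:good}
A \emph{good divisor} is a divisor on $\Gamma$ together with an expression
\[
D=2D_W+[p]+E+B,
\]
where $p$ is a type II point, $E$ is an effective divisor supported on type II points outside $V$, $B$ is a cut, and $[p]+E+B$ is reduced. We call $p$ the \emph{free point} of $D$ and $B$ the \emph{cut} of $D$.
\end{Definition}

The degree of $L$ will be used only through the following condition on a class $c\in\Pic^d(\Gamma)$.
\begin{enumerate}
\item[$(*)$] For all $x,y\in\Gamma$, the class $c$ contains a divisor $2D_W+[x]+E+B$, where $E$ is effective and supported on type II points outside $V$, $B$ is a cut, and $E+B$ is reduced and avoids $\{x,y\}$.
\end{enumerate}

\begin{Proposition}\label{prop:star}
If $d\geq2g+1$, every class in $\Pic^d(\Gamma)$ satisfies $(*)$. If $d\leq2g$, the classes that do not satisfy $(*)$ lie in a polyhedral subset of dimension at most $2g+2-d$.
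\end{Proposition}

\begin{proof}
The divisor $E$ must have degree $n:=d-2g+b-1$. The inequality $d\geq2g+1$ means $n\geq b$, and we have $2g+2-d=b+1-n$. There is nothing to prove if $n<0$, so let $n\geq0$. Fix a compact parallelepiped $Q\subset H^*$ that surjects onto $H^*/H$, and let $\delta\in Q$ represent the class $c-2D_W$.

\Step{1} We single out the cycles that can obstruct $(*)$. Let $H_0$ be the set of elements of $H$ that lie in $Q-\mu(G)$ for some effective divisor $G$ of degree $n+b+1$. It is finite because $\mu$ is bounded. Let $\Phi$ be the set of numbers $\lambda(\gamma)+\mu_\gamma(G)$, where $\lambda\in H_0$, $\gamma$ is a simple cycle, and $G$ is an effective divisor of degree at most $n+b$ that avoids the open edges of $\gamma$. By \S\ref{subsec:AJ}, $\Phi$ is finite. It does not depend on $c$.

Fix $x,y\in\Gamma$. Call a simple cycle $\gamma$ \emph{resonant} if
\begin{equation}\label{eq:res}
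\delta(\gamma)-\mu_\gamma([x]+B'')\in\Phi\qquad\text{for some }B''\in\{0,[x],[y]\}.
\end{equation}

\Step{2} Suppose that the resonant cycles span a subspace of $H\otimes\RR$ of dimension at most $n$. We construct $E$ and $B$ for the pair $(x,y)$. The linear forms $\gamma\mapsto\gamma(e)$ generate the dual of this subspace. Hence there are open edges $e_1,\dots,e_n$, not necessarily distinct, such that every resonant cycle passes through one of them.

Take $(p_1,\dots,p_n)\in e_1\times\dots\times e_n$ and put $E=\sum[p_i]$. By Riemann's inequality, there is an effective divisor $B$ of degree $b$ with $2D_W+[x]+E+B$ in the class $c$. Thus
\[
\delta=\lambda+\mu([x]+E+B)\qquad\text{for some }\lambda\in H_0 .
\]

Suppose that $B$ is not a cut avoiding $\{x,y\}$. Then we can write $B=B'+B''$, where $B''\in\{0,[x],[y]\}$ and $B'$ is effective and avoids the open edges of some simple cycle $\gamma$. Indeed, if $B$ has a point in $V\cup\{x,y\}$, then its remaining points meet at most $b-1$ open edges, and the complement of these edges contains a cycle. Otherwise $B$ avoids $V$ and is not a cut, so the complement of the open edges that meet it contains a cycle.

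Evaluating at $\gamma$, we obtain
\[
\delta(\gamma)-\mu_\gamma([x]+B'')-\mu_\gamma(E)=\lambda(\gamma)+\mu_\gamma(B')\in\Phi .
\]
If $\gamma$ passed through none of the $e_i$, then $\lambda(\gamma)+\mu_\gamma(B'+E)$ would lie in $\Phi$. So $\gamma$ would be resonant, contrary to the choice of the $e_i$. Therefore $\mu_\gamma(E)$ is a non-constant affine function of $(p_1,\dots,p_n)$, and the displayed relation confines this point to finitely many hyperplanes.

Choose distinct type II points $p_i\notin\{x,y\}$ with $(p_1,\dots,p_n)$ off these hyperplanes. Then $B$ is a cut avoiding $\{x,y\}$. If $E$ and $B$ share a point, move the point of $E$ by a small $\varepsilon\in\Lambda$ in one direction, and move the point of $B$ by $\varepsilon$ in the other. This preserves the class, so we can make $E+B$ reduced.

\Step{3} If $n\geq b$, Step 2 applies to all $c$, $x$ and $y$. This proves the first assertion. In general, if $(*)$ fails, then for some $(x,y)$ there are linearly independent resonant cycles $\gamma_0,\dots,\gamma_n$. The $\mu_{\gamma_i}$ are affine on each open edge, and $(x,y)$ has two parameters. Hence, by \eqref{eq:res}, the vector $(\delta(\gamma_i))_i\in\RR^{n+1}$ lies in one of finitely many affine subspaces of dimension at most $2$, none of which depends on $\delta$. There are finitely many choices of the $\gamma_i$. So $\delta$ lies in a fixed finite union of affine subspaces of $H^*$ of dimension at most $b-(n+1)+2=2g+2-d$. Intersecting with $Q$ gives the second assertion.
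\end{proof}

\subsection{Separating points and directions of $\Gamma$}
From now on we fix a nonzero rational section $\sigma$ of $L$. For a divisor $D$ in the class $\tau_*L$, let $F_D$ be the function on $\Gamma$ with
\[
D=\tau_*\zero(\sigma)+\zero(F_D),\qquad F_D(o)=0 .
\]
We move the free point by the usual chip-firing, as in the study of the reduced divisor map in \cite{Amini}.

\begin{Proposition}\label{prop:finite}
Suppose that $\tau_*L$ satisfies $(*)$. Then there is a finite set $\Dcal$ of good divisors in this class with the following properties.
\begin{enumerate}
\item[(a)] For distinct $x,y\in\Gamma$, there are $D,D'\in\Dcal$ whose cuts avoid $\{x,y\}$ and such that $F_D-F_{D'}$ takes different values at $x$ and $y$.
\item[(b)] For $x\in\Gamma\setminus W$, some member of $\Dcal$ avoids $x$. Moreover, for distinct $t,t'\in T_x\Gamma$, there are $D,D'\in\Dcal$ avoiding $x$ such that $F_D-F_{D'}$ has slope $1$ along $t$, slope $-1$ along $t'$, and slope $0$ along the other elements of $T_x\Gamma$.
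\item[(c)] Each $v\in W$ is the free point of some $D_v\in\Dcal$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Fix $(x,y)\in\Gamma^2$, and let $D_0=2D_W+[x]+E+B$ be as in $(*)$. Choose $\eta>0$ such that distinct points of $V\cup\{x,y\}\cup\Supp(E+B)$ are at distance more than $3\eta$.

Since $\Gamma\setminus\Supp B$ is a tree, the components $\Omega_t$ of $\Gamma\setminus(\Supp B\cup\{x\})$ are indexed by $t\in T_x\Gamma$. Let $Y_t$ be the closure of $\{x\}\cup\bigcup_{t'\neq t}\Omega_{t'}$. Its boundary consists of $x$ and some points of $B$, and exactly one direction leaves $Y_t$ at each of them. Choose a type II point $p_t$ in the direction $t$ at a distance $\varepsilon_t\in(0,\eta)$ from $x$, and put
\[
G_t:=\min\{\varepsilon_t,\dist(\,\cdot\,,Y_t)\},\qquad D_t:=D_0+\zero(G_t).
\]
We obtain $D_t$ from $D_0$ by moving $[x]$ to $[p_t]$ and moving some points of $B$ by $\varepsilon_t$. Hence $D_t$ is good.

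Put $G_0:=0$. Let $I=T_x\Gamma\cup\{0\}$ if $x$ has type II, and let $I=T_x\Gamma$ otherwise. In both cases $\#I\geq2$. For $i,j\in I$, the divisor $D_i$ is good and $F_{D_i}-F_{D_j}$ equals $G_i-G_j$ up to a constant.

Suppose first that $x\neq y$, and take $t$ with $y\in\Omega_t$ and $i\in I\setminus\{t\}$. Then $G_t-G_i$ has value $0$ at $x$ and $\varepsilon_t$ at $y$. So $D_t$ and $D_i$ verify (a) at $(x,y)$. By continuity, they verify it on a neighborhood of $(x,y)$ that misses the diagonal.

Suppose next that $x=y$, and let $U=\bigcup_t[x,p_t)$. The cuts of the $D_i$ avoid $U$. On $U$, the function $G_t$ equals $\dist(x,\cdot\,)$ on the branch $t$ and vanishes on the other branches. Thus for $z\in U$ the vector $(G_i(z))_{i\in I}$ has minimum $0$, and it determines $z$ even when known only up to an additive constant. This gives (a) for distinct points of $U$. If $x\notin W$, the pairs $D_t,D_{t'}$ give (b) at $x$. At a point of $(x,p_t)$, property (b) is given by $D_t$ and any $D_i$ with $i\neq t$. We take $U\times U$ as the neighborhood of $(x,x)$.

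Finitely many of these neighborhoods cover the compact space $\Gamma^2$. Let $\Dcal$ consist of the corresponding divisors $D_i$ and of the divisors $D_0$ for $x=y\in W$.
\end{proof}

\section{Lifting good divisors to global sections}\label{sec:lift}

We begin with a lemma that holds in every characteristic.

\begin{Lemma}\label{lem:reduced}
Let $C$ be a connected smooth projective curve of genus $r\geq1$ over $k$. Let $M$ be a line bundle of degree at least $2r$, and let $T\subset C(k)$ be finite. Then a general member of $|M|$ is reduced and avoids $T$.
\end{Lemma}

\begin{proof}
The system $|M|$ is base point free, so a general member avoids $T$. By Riemann--Roch, $\dim|M(-2a)|=\dim|M|-2$ unless $M(-2a)\cong\omega_C$, in which case the dimension is $\dim|M|-1$. The exception occurs for only finitely many $a\in C(k)$, because multiplication by $2$ on the Jacobian is finite. Hence the non-reduced members form a set of dimension less than $\dim|M|$.
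\end{proof}

Let $D$ be a good divisor in the class $\tau_*L$. For $v\in W$, put
\[
L_{D,v}:=\OO_{C_v}\Bigl(\rho_v(\zero\sigma)-\sum_{t\in T_v\Gamma}(d_tF_D)\,t\Bigr).
\]
Its degree is the coefficient of $v$ in $D$. This is $2g_v+1$ if $v$ is the free point, and $2g_v$ otherwise. A \emph{residual datum} for $D$ is a collection $(A_v)_{v\in W}$ of reduced divisors $A_v\in|L_{D,v}|$ that avoid $T_v\Gamma$. Residual data exist by Lemma~\ref{lem:reduced}.

\begin{Definition}
A nonzero global section of $L$ is \emph{simple} if it has at most one zero over each point of $\Gamma\setminus W$ and at most one zero in each disc. Zeros are counted with multiplicity.
\end{Definition}

The next proposition is a version of the lifting theorems for break divisors in \cite{BR} and \cite[Theorem~3.2]{Jell} that also controls the residue curves. In the language of metrized complexes \cite{AB}, the proof uses a rigid divisor of degree $g$; compare \cite{Len}.

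\begin{Proposition}\label{prop:lift}
Let $D=2D_W+[p]+E+B$ be a good divisor in the class $\tau_*L$, and let $(A_v)$ be a residual datum. Then there is a simple section $s$ such that
\[
-\log|s/\sigma|=F_D\ \text{ on }\Gamma,\qquad \tau_*\zero(s)=D,\qquad \rho_v(\zero s)=A_v\quad(v\in W).
\]
The zero of $s$ over each point of $\Supp([p]+E)\setminus W$ can be prescribed arbitrarily. If $p\in W$, the zero in the disc corresponding to one chosen point of $A_p$ can be prescribed as well.
\end{Proposition}

We call such an $s$ a \emph{lift} of $D$.

\begin{proof}
Each $A_v$ has at least $2g_v$ points other than the chosen one, and no nonzero regular differential on $C_v$ vanishes at all of them. We can therefore select $g_v$ of these points with the same property. Their sum $A'_v$ satisfies $h^0(A_v')=1$.

Choose an effective divisor $\tilde E$ on $X$, containing the prescribed points, with
\[
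\tau_*\tilde E=D-B-D_W,\qquad \rho_v(\tilde E)=A_v-A'_v\quad(v\in W).
\]
The line bundle $L(-\tilde E)$ has degree $g$. So there is a nonzero section $s$ of $L$ with $\zero(s)=\tilde E+G$ and $G\geq0$. Put $F:=-\log|s/\sigma|-F_D$ on $\Gamma$. By \eqref{eq:slope},
\begin{align}
\zero(F)&=\tau_*G-B-D_W,\label{eq:l1}\\
\rho_v(G)+\sum_{t\in T_v\Gamma}(d_tF)\,t&\sim A'_v\qquad(v\in W).\label{eq:l2}
\end{align}

We claim that $F$ is constant. Let $x$ be a point where $F$ attains its minimum, so that all slopes at $x$ are non-negative. If $x\in W$, the left side of \eqref{eq:l2} is effective, and hence equal to $A'_x$. Since $A'_x$ avoids $T_x\Gamma$, all slopes at $x$ vanish. If $x\notin W$, then by \eqref{eq:l1} the sum of the slopes at $x$ is at most the coefficient of $x$ in $B$. So all slopes vanish if $x\notin\Supp B$, and at least one of the two vanishes if $x\in\Supp B$.

It follows that the minimum locus meets $\Gamma\setminus\Supp B$ in a non-empty open and closed subset. Since $\Gamma\setminus\Supp B$ is connected and dense, $F$ is constant.

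Now \eqref{eq:l1} gives $\tau_*\zero(s)=D$, and \eqref{eq:l2} gives $\rho_v(G)=A_v'$. The section $s$ is simple because $[p]+E+B$ and the $A_v$ are reduced. Finally $F(o)\in\Lambda$, so we can rescale $s$ to make $F=0$.
\end{proof}

\section{Separating families on residue curves}\label{sec:sep}

In this section $C$ is a connected smooth projective curve of genus $r\geq1$ over $k$, and $M$ is a line bundle of degree $2r+1$ on $C$.

\begin{Definition}
Let $\Acal$ be a finite set of reduced members of $|M|$, and let $\Supp\Acal$ be the union of their supports. We say that $\Acal$ \emph{separates} two points if some member contains exactly one of them. We call $\Acal$ a \emph{separating family} if it separates any two distinct points of $\Supp\Acal$.
\end{Definition}

Any $\Acal$ separates a point of its support from a point outside it. So a separating family separates each point of its support from all other points of $C$. It follows that a finite union of separating families is a separating family.

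\begin{Theorem}\label{thm:separating}
Let $T$ and $Y$ be disjoint finite subsets of $C(k)$. Then there is a separating family $\Acal\subset|M|$ with $Y\subset\Supp\Acal\subset C(k)\setminus T$.
\end{Theorem}

We first construct one family over a large field and then specialize it.

\subsection{A separating family of generic points}
Let $\Omega$ be an algebraically closed extension of $k$ of infinite transcendence degree. An $n$-tuple of points of $C(\Omega)$ is \emph{generic} over an intermediate field $F$ if it generates an extension of $F$ of transcendence degree $n$. The sum map $C^r\to\Pic^r(C)$ is surjective and generically finite. Hence an $r$-tuple is generic over $F$ if and only if its sum is a generic point of $\Pic^r(C)$ over $F$. In that case the tuple is algebraic over the field generated over $k$ by its sum.

\begin{Proposition}\label{prop:generic}
There is a non-empty separating family in $|M_\Omega|$ whose support contains no point of $C(k)$.
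\end{Proposition}

\begin{proof}
\Step{1} We construct a chain of divisors. Put $m=r^2+2$. Choose an $r\times r$ matrix $\Xi_0$ of points of $C(\Omega)$ and tuples $q_n=(q_{n,1},\dots,q_{n,r})\in C(\Omega)^r$ for $0\leq n<m$, such that all these points together are generic over $k$. Put $k'=k(q_0,\dots,q_{m-1})$.

We define $r\times r$ matrices $\Xi_1,\dots,\Xi_m$ inductively by requiring that
\begin{equation}\label{eq:chain}
A_{n,j}:=(\text{column $j$ of }\Xi_n)+q_{n,j}+(\text{row $j$ of }\Xi_{n+1})\in|M_\Omega|
\end{equation}
for $1\leq j\leq r$. Here a row or column stands for the sum of its entries. This is possible because every class of degree $r$ is effective. The order of the entries within each row is arbitrary.

If $\Xi_n$ is generic over $k'$, its column sums form a generic point of $\Pic^r(C)^r$ over $k'$. By \eqref{eq:chain}, so do the row sums of $\Xi_{n+1}$. By induction, every $\Xi_n$ is generic over $k'$, and
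\begin{equation}\label{eq:alg}
k(\Xi_n,q_n)\ \text{ and }\ k(\Xi_{n+1},q_n)\ \text{ have the same algebraic closure}.
\end{equation}
Let $F_n$ be the algebraic closure of $k(\Xi_0,q_0,\dots,q_{n-1})$. The matrices $\Xi_0,\dots,\Xi_n$ are defined over $F_n$, and $q_n$ is generic over $F_n$.

\Step{2} We show that all entries of all the $\Xi_n$ and $q_n$ are distinct. By genericity over $k'$, the entries of one $\Xi_n$ differ from each other and from all the $q_{n',j}$. It remains to show that no entry of $\Xi_{n+1}$ is defined over $F_n$.

Suppose that an entry $a$ in row $j$ is defined over $F_n$. Let $M'$ be the class of $M$ minus column $j$ of $\Xi_n$. It is defined over $F_n$, and it is a generic point of $\Pic^{r+1}(C)$ over $k$. The system $|M'-a|$ is defined over $F_n$ and has a member through $q_{n,j}\notin C(F_n)$, so $h^0(M'-a)\geq2$. Since $\deg(M'-a)=r$, the class $\omega_C-M'+a$ of degree $r-2$ is effective. This is impossible if $r=1$. If $r\geq2$, it places $M'$ in the image of a $k$-morphism $C\times C^{r-2}\to\Pic^{r+1}(C)$, which contradicts genericity.

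Thus $\Acal:=\{A_{n,j}\}$ consists of reduced divisors, and its support has no point in $C(k)$. For $0<n<m$, the $(i,j)$ entry of $\Xi_n$ lies on $A_{n-1,i}$ and $A_{n,j}$, and on no other member. Every other point of $\Supp\Acal$ lies on just one member. For $0<n<m-1$, the only point of the latter kind on $A_{n,j}$ is $q_{n,j}$. Therefore two distinct points of $\Supp\Acal$ are separated by $\Acal$ unless both belong to the tuple
\[
\Delta:=(\Xi_0,\ q_0,\ q_{m-1},\ \Xi_m).
\]
Note that $\Acal$ does separate the points $q_{0,1}$ and $q_{m-1,1}$ of $\Delta$.

\Step{3} We show that $\Delta$ is generic over $k$. For $n\geq1$, let $\nu_n$ be the transcendence degree of $F_1(\Xi_n)$ over $F_1$. We claim that
\begin{equation}\label{eq:growth}
\nu_{n+1}\geq\min\{\nu_n+1,\ r^2\}\qquad(1\leq n<m).
\end{equation}

Use a point of $C(k)$ to embed $C$ in its Jacobian $J$ and to identify each $\Pic^i(C)$ with $J$. Let $\alpha\in J^r(\Omega)$ be the tuple of column sums of $\Xi_n$, and let $\alpha'$ be the tuple of row sums of $\Xi_{n+1}$. By \eqref{eq:chain}, $\alpha+q_n+\alpha'$ is a $k$-point of $J^r$.

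Let $Y_n\subset J^r$ be the Zariski closure of $\alpha$ over $F_1$. It is irreducible of dimension $\nu_n$. Since $q_n$ is generic over $F_1(\alpha)$, the closure of $\alpha+q_n$ is the irreducible variety $Y_n+C^r$. Hence
\[
\nu_{n+1}=\dim(Y_n+C^r).
\]
Now $Y_n+C^r$ contains $Y_n$. If the two have the same dimension, they are equal, so $Y_n$ is stable under translation by $C^r$. Every point of $J^r$ is a finite sum of points of $C^r$, so in that case $Y_n=J^r$ and $\nu_{n+1}=r^2$. This proves \eqref{eq:growth}.

It follows that $\nu_{m-1}=r^2$. Hence $(\Xi_{m-1},q_{m-1})$ is generic over $F_1$, and by \eqref{eq:alg} so is $(\Xi_m,q_{m-1})$. Since $F_1\supset k(\Xi_0,q_0)$, the tuple $\Delta$ is generic over $k$.

\Step{4} By Step 3, each permutation $\pi$ of the points of $\Delta$ is induced by an automorphism $\theta_\pi$ of $\Omega$ over $k$. These automorphisms preserve $|M_\Omega|$. We show that
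\[
\Acal^*:=\bigcup_\pi\theta_\pi(\Acal)
\]
is a separating family. Let $a\in\Supp\theta_\pi(\Acal)$ and $a'\neq a$. By Step 2, $\theta_\pi(\Acal)$ separates $a$ and $a'$ unless both lie in $\Delta$. If both do, choose a permutation $\pi'$ that sends $q_{0,1}$ to $a$ and $q_{m-1,1}$ to $a'$. Then $\theta_{\pi'}(\Acal)$ separates them. Finally, $\Supp\Acal^*$ has no point in $C(k)$, because $\Supp\Acal$ has none.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:separating}}
Let $a_1,\dots,a_l$ be the points in the support of a family as in Proposition~\ref{prop:generic}. Let $R\subset C^l$ be the Zariski closure over $k$ of $(a_1,\dots,a_l)$. Each member of the family gives a relation $\sum_{i\in I}a_i\in|M_\Omega|$. This is a closed condition defined over $k$, so it holds on all of $R$.

The conditions that the coordinates be distinct and lie outside $T$ define a dense open subset $R^\circ\subset R$. Each point of $R^\circ(k)$ gives a family in $|M|$ with the same incidences, and hence a separating family that avoids $T$. The first projection $R^\circ\to C$ is dominant because $a_1\notin C(k)$. So there is a finite set $T'\supset T$ such that every point of $C(k)\setminus T'$ lies in the support of a separating family that avoids $T$.

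Now let $a\in T'\setminus T$. By Lemma~\ref{lem:reduced}, there is a reduced divisor $A'\in|M(-a)|$ that avoids $T'$. Taking a union, we find a separating family $\Acal'$ that avoids $T$ and whose support contains $\Supp A'$. Then $\Acal'\cup\{a+A'\}$ is a separating family, since $a$ is the only point of its support that may lie outside $\Supp\Acal'$.

Thus every point of $C(k)\setminus T$ lies in the support of a separating family that avoids $T$. The union of such families for the points of $Y$ is the required one. \qed

\section{Fully faithful tropicalization of an arbitrary curve}\label{sec:proof}

\subsection{Construction of the sections}

\begin{Proposition}\label{prop:sections}
Suppose that $\tau_*L$ satisfies $(*)$, and let $Z_0\subset X(K)$ be finite. Then there is a finite set $S$ of simple sections without common zero such that $Z(S)\supset Z_0$ and conditions \textup{(I)} and \textup{(II)} of \S\ref{subsec:ff} hold. Moreover, for each $v\in W$, the reductions at $v$ of suitable ratios of members of $S$ define a projective embedding of $C_v$.
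\end{Proposition}

\begin{proof}
Let $\Dcal$ and the divisors $D_v$ be as in Proposition~\ref{prop:finite}.

\Step{1} Using Lemma~\ref{lem:reduced} and Proposition~\ref{prop:lift}, we choose a finite set $S_1$ consisting of the following sections.
\begin{itemize}
\item For each $D\in\Dcal$, we take two lifts $s_D,s'_D$ such that no disc over a point outside the cut of $D$ contains a zero of both. To obtain them, use residual data with disjoint supports, and prescribe the remaining zeros outside the cut in different discs.
\item For each $P\in Z_0$, we take a simple section vanishing at $P$. To obtain it, lift a good divisor with free point $\tau(P)$, which exists by $(*)$. If $\tau(P)=v\in W$, take $A_v$ through $\rho_v(P)$. This is possible by Lemma~\ref{lem:reduced}, applied after subtracting $\rho_v(P)$ from the line bundle of degree $2g_v+1$.
\item For each $v\in W$, we take finitely many lifts of $D_v$ whose residual divisors at $v$ span the projective space $|L_{D_v,v}|$.
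\end{itemize}
If $s$ and $s'$ are lifts of $D_v$, then by \eqref{eq:slope} the reduction of $s/s'$ at $v$ has divisor $\rho_v(\zero s)-\rho_v(\zero s')$. Since $L_{D_v,v}$ is very ample, the third group gives the last assertion of the proposition.

By Proposition~\ref{prop:finite}(a), each point of $\Gamma$ lies outside the cut of some $D\in\Dcal$. Hence
\begin{equation}\label{eq:free}
\text{for every disc, some member of $S_1$ has no zero in it.}
\end{equation}
In particular, $S_1$ has no common zero.

\Step{2} We add sections that distinguish the discs over $W$. For $v\in W$, let $Y_v\subset C_v(k)\setminus T_v\Gamma$ be the image under $\rho_v$ of the points of $Z(S_1)$ over $v$. By Theorem~\ref{thm:separating}, there is a separating family $\Acal_v\subset|L_{D_v,v}|$ that avoids $T_v\Gamma$ and whose support contains $Y_v$.

For each $A\in\Acal_v$, take a lift of $D_v$ whose residual divisor is $A$ at $v$ and is $\rho_w(\zero s_{D_v})$ at each $w\in W\setminus\{v\}$. Let $S$ consist of $S_1$ and all these lifts. Put $Z=Z(S)$ and $\Sigma=\Gamma_Z$.

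The lifts added for $v$ occupy no new disc over any $w\neq v$ in $W$. So the discs over $v$ that meet $Z$ correspond exactly to the points of $\Supp\Acal_v$. We obtain the following property.
\begin{enumerate}
\item[$(\dagger)$] If two distinct discs over the same point $z\in\Gamma$ both meet $Z$, then some member of $S$ has a zero in exactly one of them.
\end{enumerate}
For $z\in W$, this holds because $\Acal_z$ is a separating family. For $z\notin W$, it holds because the members of $S$ are simple.

\Step{3} We verify (I). For $s\in S$, let $F_s$ be the restriction of $-\log|s/\sigma|$ to $\Gamma$, and let $\ell_s$ be the sum of the functions $\ell_P$ over the zeros $P$ of $s$. By \eqref{eq:disc},
\[
\varphi_S(x)=\bigl(F_s(\tau(x))+\ell_s(x)\bigr)_{s\in S}\in\TT\PP^N .
\]
Let $x,y\in\overline\Gamma_Z$ have the same image. Then there is $c\in\RR$ with
\begin{equation}\label{eq:same}
F_s(\tau(x))+\ell_s(x)=F_s(\tau(y))+\ell_s(y)+c\qquad(s\in S).
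\end{equation}

Suppose that the cut of $D\in\Dcal$ avoids $\tau(x)$ and $\tau(y)$. Then $\min\{\ell_{s_D},\ell_{s'_D}\}$ vanishes at $x$ and at $y$. Taking the minimum in \eqref{eq:same} over $s\in\{s_D,s_D'\}$ gives
\[
F_D(\tau(x))=F_D(\tau(y))+c .
\]
By Proposition~\ref{prop:finite}(a), this forces $\tau(x)=\tau(y)=:z$. The same equation, for one $D$ whose cut avoids $z$, then gives $c=0$. Thus $\ell_s(x)=\ell_s(y)$ for all $s\in S$.

Each point of $\overline\Gamma_Z\setminus\Gamma$ lies in a disc that meets $Z$, so some $\ell_s$ is positive there. Hence $x=z$ if and only if $y=z$. Suppose that both differ from $z$. By $(\dagger)$, they lie in the same disc. Choose $P\in Z$ with $x\in(z,P]$, and choose $s\in S$ vanishing at $P$. Since $s$ is simple, $\ell_s=\ell_P$ on this disc. The equality $\ell_P(y)=\ell_P(x)$ shows that $[z,y]\supset[z,x]$. By symmetry, $x=y$.

\Step{4} We verify (II). First let $x\in\Sigma\setminus\Gamma$, and let $t_0$ be the direction at $x$ toward $\Gamma$. Any other $t\in T_x\Sigma$ leads to a zero $P$ of some $s\in S$. By \eqref{eq:free}, some $s'\in S$ has no zero in the disc containing $x$. On this disc $-\log|s/s'|$ equals $\ell_P$ up to a constant, so the slope vector of $s/s'$ at $x$ is $t-t_0$. These vectors generate $\ZZ^{T_x\Sigma}_0$.

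Next let $x\in\Gamma\setminus W$. If $D$ and $D'$ avoid $x$, then $s_D/s_{D'}$ has slope zero toward every disc over $x$. By Proposition~\ref{prop:finite}(b), all elements of $\ZZ^{T_x\Gamma}_0$ are therefore slope vectors.

A direction $t\in T_x\Sigma\setminus T_x\Gamma$ leads to a zero of some $s\in S$, and this is the only zero of $s$ over $x$. Take $D\in\Dcal$ avoiding $x$. The slope vector of $s/s_D$ at $x$ is $t$ plus a vector supported on $T_x\Gamma$. These vectors, together with $\ZZ^{T_x\Gamma}_0$, generate $\ZZ^{T_x\Sigma}_0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
By Proposition~\ref{prop:star}, Theorem~\ref{thm:main} is a special case of the following statement.

\begin{Theorem}\label{thm:star}
The conclusion of Theorem~\ref{thm:main} holds for every line bundle $L$ such that $\tau_*L$ satisfies $(*)$.
\end{Theorem}

\begin{proof}
We first check that $L$ is very ample. Apply Proposition~\ref{prop:sections} with $Z_0=\{P,Q\}$ for distinct $P,Q\in X(K)$. The resulting sections generate $L$, and they separate $P$ from $Q$ by (I). One of them vanishes at $P$, and it does so to order one because it is simple. Hence $L$ is very ample.

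Enlarge $S_0$ so that it spans $H^0(X,L)$. By \S\ref{subsec:skeleta}, there is a finite set $Z_0\supset Z(S_0)$ with $\Sigma_0\subset\Gamma_{Z_0}$. Let $S'$ be given by Proposition~\ref{prop:sections} for $Z_0$, and put $S=S_0\cup S'$. Then $Z(S)=Z(S')$, so $S$ satisfies (I) and (II). It also defines a closed embedding. Lemma~\ref{lem:criterion} now gives (i) and (ii), and it gives (iii) outside $W$.

Let $v\in W$, and consider the morphism $C_v\setminus T_v\Sigma\to\GG_m^N$ defined by the reductions of the $s_i/s_0$. It is an immersion by the last assertion of Proposition~\ref{prop:sections}. By (I), $\varphi_S$ has nonzero derivative along each $t\in T_v\Sigma$, so some coordinate has a zero or a pole at $t$. The morphism is therefore proper, and hence a closed embedding.
\end{proof}

\section{Complementary results}\label{sec:compl}

\subsection{Line bundles of degree at most $2g$}

\begin{proof}[Proof of Theorem~\ref{thm:range}]
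By Proposition~\ref{prop:star} and Theorem~\ref{thm:star}, $\Theta_d$ lies in a polyhedral set of dimension at most $\min\{b,2g+2-d\}$.

For the lower bound, put $m=2g-d$. Take $P,Q\in X(K)$ and an effective divisor $G$ of degree $m$ that avoids $P$. The line bundle $L=\omega_X(P+Q-G)$ has degree $d$, and
\[
h^1(L)=h^0(G-P-Q)<h^0(G)=h^1(L(-P-Q)).
\]
So $L$ is not very ample, and $\tau_*L\in\Theta_d$. Every type II point of $\Gamma$ has infinitely many points of $X(K)$ over it. Since $\Theta_d$ is closed, it contains the polyhedral set
\[
\Theta_d':=\bigl\{\tau_*\omega_X+[x]+[y]-[z_1]-\dots-[z_m]\ \bigm|\ x,y,z_1,\dots,z_m\in\Gamma\bigr\}.
\]
Let $\min\{b,m+2\}$ of these points move in distinct edges outside a spanning tree. The derivatives of $\mu$ along those edges are linearly independent. Hence $\Theta'_d$ has dimension $\min\{b,m+2\}$, as required.
\end{proof}

We have determined the dimension of $\Theta_d$, but not the set itself. We leave the following open.

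\begin{Question}
Is $\Theta_d=\Theta_d'$ for every $X$ and every $d\leq 2g$?
\end{Question}

\begin{Remark}\label{rem:KY}
The bound $2g+1$ cannot be lowered even if one asks only for a faithful tropicalization of a given skeleton. For $g\leq2$ this is \cite[Theorem~1.5]{KY}, and the hyperelliptic examples used there extend to all $g\geq1$. Let $\pi\colon X\to\PP^1$ be a separable double cover with involution $\iota$, and let $L=\pi^*\OO(g)$. Then $\deg(L)=2g$ and $h^0(L)=g+1$, so all sections come from $\PP^1$. Thus every $\varphi_S$ is invariant under $\iota$. If $\iota(P)\neq P$, no $\varphi_S$ is injective on a skeleton with ends leading to $P$ and $\iota(P)$.
\end{Remark}

\subsection{Limit of fully faithful linear tropicalizations}
Payne \cite{Payne} showed that the analytification is the inverse limit of all tropicalizations, and \cite[\S9]{KY} bounds the degree needed for curves. By Theorem~\ref{thm:main}, one can use a single line bundle and only those tropicalizations that are deformation retracts of $X^{\an}$.

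\begin{Corollary}
Suppose that $\deg(L)\geq2g+1$. The finite sets $S\subset H^0(X,L)\setminus\{0\}$ for which $\varphi_S$ is fully faithful are directed by inclusion. With coordinate projections as transition maps, the map $X^{\an}\to\varprojlim_S\varphi_S(X^{\an})$ is a homeomorphism.
\end{Corollary}

\begin{proof}
The first assertion follows by taking $S_0$ to be the union of two such sets. Since $X^{\an}$ is compact and surjects onto each term, the map to the limit is surjective and closed.

By \cite[Theorem~5.2]{BPR2}, two distinct points of $X^{\an}$ have distinct retractions to some compact skeleton $\Sigma_0$. Choose $S$ as in Theorem~\ref{thm:main} for this $\Sigma_0$. The two points then have distinct retractions to $\Sigma\cup Z(S)$, so $\varphi_S$ separates them.
\end{proof}

\end{document}
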